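\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDt}{\widetilde{\mathcal D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title[Free algebras of unitary modular forms]{Free algebras of unitary modular forms over imaginary quadratic fields of odd discriminant}
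\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an arithmetic subgroup of $U(n,1)$, $n\ge2$, with a free algebra of modular forms exists over an imaginary quadratic field of odd discriminant $-D<-3$ if and only if $(D,n)$ is $(7,2)$, $(7,3)$, $(7,4)$, $(11,2)$, $(15,2)$, or $(23,2)$. We determine the maximal such groups and the weights of the generators. The proof compares the volume of the ramification divisor with the canonical class, and lifts generators from a mirror.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an imaginary quadratic field of discriminant $-D$ with ring of integers $\fo$, and let $V$ be a Hermitian space of signature $(n,1)$ over $F$, where $n\ge2$. An arithmetic subgroup $\Gamma\subset U(V)$ acts on the ball $\cD$ of negative lines in $V\otimes\bR$. The graded ring $A(\Gamma)$ of modular forms of integral weight and trivial character is called \emph{free} if it is a polynomial ring. In this case the Satake--Baily--Borel compactification of $\cD/\Gamma$ is a weighted projective space.

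For non-cocompact arithmetic groups acting on domains of type IV, Vinberg and Shvartsman \cite{VS} showed that free algebras exist only up to dimension 10. Wang and Williams \cite{WW} took up the problem of determining the free algebras on balls. They found more than forty examples for $D=3,4$ and one for $D=8$, and reported that they knew no others. They conjectured that $A(\Gamma)$ is never free for $n>5$ \cite[Conjecture 8.1]{WW}. For odd $D>3$, Maeda and Ohara \cite{MO} proved this for $n>99$, and showed that only finitely many lattices with $n>2$ can occur up to scaling.

We determine exactly which fields and dimensions occur for odd $D>3$. A lattice $L\subset V$ is \emph{self-dual} if it equals $L^\vee=\{x\in V\mid (x,L)\subset\fo\}$. Let $W(L)\subset U(L)$ be the subgroup generated by all complex reflections.

\begin{theorem}\label{th:main}
Assume that $D>3$ is odd and $n\ge2$.
\begin{enumerate}
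\item If $A(\Gamma)$ is free for an arithmetic subgroup $\Gamma\subset U(V)$, then $(D,n)$ appears in Table \ref{tb:main}. After rescaling the Hermitian form, one has $\Gamma\subset W(L)$ for a self-dual lattice $L$.
\item If $(D,n)$ appears in Table \ref{tb:main} and $L$ is any self-dual lattice of signature $(n,1)$, then $W(L)$ has finite index in $U(L)$, and $A(W(L))$ is freely generated by forms of the listed weights.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
(D,n)&(7,2)&(7,3)&(7,4)&(11,2)&(15,2)&(23,2)\\ \hline
\text{weights}&1,3,7&1,3,5,7&1,3,3,5,7&1,1,2&1,1,3&1,1,1\\
{[U(L):W(L)]}&2&2&2&8&2&2
\end{array}
\]
\caption{The maximal groups with free algebras}\label{tb:main}
\end{table}

Thus the conjecture of Wang and Williams holds over these fields, and the sharp bound is $n\le4$. We do not treat $D=3$ or even $D$, and we do not list the proper subgroups of $W(L)$ with free algebras. In the five cases of index two one has $U(L)=W(L)\times\{\pm1\}$, which gives the following:

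\begin{corollary}
Let $L$ be self-dual. The Satake--Baily--Borel compactification of $\cD/U(L)$ is $\bP(1,3,7)$, $\bP(1,3,5,7)$, and $\bP(1,3,3,5,7)$ for $D=7$ and $n=2,3,4$. For $n=2$, it is $\bP(1,1,3)$ if $D=15$ and $\bP^2$ if $D=23$.
\end{corollary}

The indices for $(7,2)$ and $(11,2)$ agree with a theorem of Mark, Paupert, and Polletta \cite{MPP}: the projective Picard modular group is generated by reflections for $D=7$, and has a reflection subgroup of index four for $D=11$.

Self-dual lattices should not be confused with lattices whose trace form is unimodular, which have no reflections over our fields \cite[Section 2.3]{WW}. A non-freeness statement for unimodular lattices with $n>2$ appears in \cite{MO}. By Theorem \ref{th:main}, it does not apply to self-dual lattices in our sense.

Section \ref{sc:lattice} fixes notation. In Section \ref{sc:weight} we compute the volume of the ramification divisor, and in Section \ref{sc:reduction} we use it to prove Theorem \ref{th:main}(1) for $(D,n)\ne(11,3)$. Section \ref{sc:mirror} describes the quotient along one mirror, and Section \ref{sc:ring} deduces Theorem \ref{th:main}(2). The pair $(11,3)$ is excluded in Section \ref{sc:quadric}.

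\section{Hermitian lattices and modular forms}\label{sc:lattice}

From now on $D>3$ is odd, so that $\fo^\times=\{\pm1\}$. Let $h$ be the class number and $\chi$ the quadratic character of $F$, and put $r=n+1$. Lattices need not be free over $\fo$. A \emph{line} is a Hermitian lattice of rank one. Positive self-dual lines form a group of order $h$ under tensor product, and tensoring a lattice with one of them changes neither its unitary group nor its modular forms.

Let $\cDt=\{z\in V\otimes\bR\mid(z,z)<0\}$. A \emph{modular form} of weight $k$ is a $\Gamma$-invariant holomorphic function on $\cDt$ which is homogeneous of degree $-k$. For $n=1$ we also require holomorphy at the cusps. The ring $A(\Gamma)$ is normal and finitely generated \cite{BB}. We write
\[
X_\Gamma=\Proj A(\Gamma),\qquad C_\Gamma=\Spec A(\Gamma)\setminus\{0\}.
\]
The cone $C_\Gamma$ is the union of $\cDt/\Gamma$ and one $\bC^\times$-orbit over each cusp. Let $\cO(k)$ be the sheaf of forms of weight $k$ on $X_\Gamma$, and let $\lambda$ be the ample $\bQ$-Cartier class of weight one.

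The following is well known (cf.~\cite{Sh}):

\begin{lemma}\label{lm:class}
An indefinite self-dual lattice $L$ is determined by its signature and the line $\det L=\bigwedge^rL$.
\end{lemma}

\begin{proof}
Two lattices with the same invariants can be placed in one Hermitian space so that their determinants coincide. As $D$ is odd, they are locally isometric and locally diagonalizable \cite{Ja}. Hence they are locally conjugate under the special unitary group, and strong approximation applies.
\end{proof}

Every complex reflection in $U(V)$ has order two. For a primitive positive line $R\subset L$, let $s_R$ be the reflection with mirror $R^\perp$. If $L$ is self-dual, then $s_R\in U(L)$ if and only if $R=mR^\vee$ with $m\in\{1,2\}$.

Let $L$ be self-dual and assume $\chi(2)=1$. For $p\mid D$ and the prime $\fp$ above $p$, the space $L/\fp L$ carries a non-degenerate symmetric form. Its spinor norm sends the reflection in $v$ to the Legendre symbol of $(v,v)$. Let $\theta\colon U(L)\to\{\pm1\}$ be the product of these characters over $p\mid D$. The Jacobi symbol modulo $D$ is trivial on norms of ideals prime to $D$, so
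\[
\theta(s_R)=\chi(m)=1,\qquad \theta(-1)=\left(\tfrac{-1}{D}\right)=-1.
\]
Set
\[
\Gamma_L=\begin{cases}\ker\theta&\text{if }\chi(2)=1,\\ U(L)&\text{if }\chi(2)=-1.\end{cases}
\]
In both cases $\Gamma_L$ contains all reflections and $U(L)=\pm\Gamma_L$. If $L=R\perp L'$, then the stabilizer of $R$ in $\Gamma_L$ is $\langle s_R\rangle\times\Gamma_{L'}$.

\section{Weights of mirrors}\label{sc:weight}

Let $\omega$ be the invariant Chern form of the line bundle of weight one on $\cD$. For an invariant divisor $E$ on $\cD$ with algebraic quotient, put
\[
\wt(E)=\int_{E/\Gamma}\omega^{n-1}\Big/\int_{\cD/\Gamma}\omega^n,
\]
where $\Gamma$ is any neat arithmetic group preserving $E$. These integrals are intersection numbers with powers of $\lambda$ \cite{Mu2}. In particular, the divisor of a form of weight $k$ has weight $k$.

For a lattice $L$ and a positive line $R$, let $\cH_R$ be the sum of the mirrors of those reflections in $U(L)$ whose primitive line is isometric to $R$. Put
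\[
N(L,R)=2\wt(\cH_R),\qquad w(L)=\sum_R N(L,R),
\]
where the sum is over isometry classes.

Parts (1) and (2) of the next lemma are known \cite{WW}. Part (2) compares the canonical bundles of the orbifold and of its coarse space, as in \cite[Section 5]{HU}. It is also the basis of the volume estimates in \cite{MO}.

\begin{lemma}\label{lm:necessary}
Let $\Gamma\subset U(L)$ have finite index, and assume that $A(\Gamma)$ is free.
\begin{enumerate}
\item The group $\Gamma$ is generated by reflections.
\item One has $w(L)\ge4(n+1)$.
\item Each $2\cH_R$ is the divisor of a modular form for $\Gamma$. In particular, $N(L,R)\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\cDt/\Gamma$ is the complement of finitely many curves in $\bC^{n+1}$, so it is smooth and simply connected. Hence $\Gamma$ is generated by stabilizers of points \cite{Ar}, and these are generated by reflections by the Chevalley--Shephard--Todd theorem.

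In codimension one, the map $\cDt\to\bC^{n+1}$ is ramified exactly along the mirrors of reflections in $\Gamma$, with index two. Its Jacobian therefore has simple zeros along these mirrors and no other zeros. If $d_0,\dots,d_n$ are the weights of the generators, then
\[
\tfrac12w(L)\ge n+1+\textstyle\sum_i d_i\ge2(n+1).
\]
Finally, $2\cH_R$ is the pull-back of a homogeneous effective Weil divisor on $\bC^{n+1}$, which is principal.
\end{proof}

Isometric embeddings $R\to V$ are the vectors of norm one in $R^{-1}\otimes V$. At a prime $p$, normalize the Haar measure on this space so that an integral lattice $M$ has volume $[M^\vee:M]^{-1/2}$, and give the quadric of norm one vectors the induced Leray measure. Let $\mu_p(R)$ be the volume of the set of embeddings whose image is primitive in $L_p$ and defines a reflection of $L_p$.

\begin{proposition}
One has
\begin{equation}\label{eq:siegel}
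N(L,R)=c_n\prod_p\mu_p(R),\qquad c_n=\frac{(2\pi)^{r}}{n!\,D^{r/2}}.
\end{equation}
\end{proposition}

\begin{proof}
The quadric is homogeneous under $SU(n,1)$ with stabilizer $SU(n-1,1)$. Both groups are simply connected and non-compact, so Siegel's formula holds for the individual lattice $L$ \cite[Section 4]{BR}. It states that the sum of the covolumes of the stabilizers over the orbits of our embeddings, divided by the covolume of $SU(L)$, is the product of the local densities. If the real quadric carries the Leray measure $dv$ coming from Lebesgue measure on $\bC^{r}$, this product is $(2/\sqrt D)^{r}\prod_p\mu_p(R)$.

Each mirror comes from two embeddings. By unfolding, $N(L,R)$ is the above product times the constant $\gamma$ defined by the equality of invariant currents $\int[v^\perp]\,dv=\gamma\omega$.

To find $\gamma$, restrict to a complex geodesic and write $v=(v',v'')\in\bC^{1,1}\oplus\bC^{n-1}$. The hyperplane $v^\perp$ meets the geodesic when $t=(v',v')>0$. In terms of $t$ and the point of intersection, Lebesgue measure on $\bC^{1,1}$ pushes forward to $\pi^2t\,dt\,\omega$. Thus
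\[
\gamma=\int_0^1\pi^2t\cdot\frac{\pi^{n-1}(1-t)^{n-2}}{(n-2)!}\,dt=\frac{\pi^{r}}{n!}.\qedhere
\]
\end{proof}

Let $\varepsilon(R_p)=\pm1$ be the norm residue symbol of a local line. A collection of local lines, almost all self-dual, comes from a positive line if and only if $\prod_p\varepsilon(R_p)=1$. It then comes from $2^{1-g}h$ classes, where $g$ is the number of primes dividing $D$. Summing \eqref{eq:siegel} gives
\begin{equation}\label{eq:w}
w(L)=hc_n\Bigl(\prod_pa_p+\prod_pb_p\Bigr).
\end{equation}
Here $a_p=\sum\mu_p(R_p)$ and $b_p=\sum\varepsilon(R_p)\mu_p(R_p)$ are sums over local lines, both divided by two when $p\mid D$.

Given $\Gamma$, choose $L$ maximal among the $\Gamma$-invariant integral lattices. Then $L_p$ is self-dual at split primes. At the other primes $\fp L_p^\vee\subset L_p$, since $L_p+\fp^{k-1}L_p^\vee$ is integral whenever $\fp^kL_p^\vee\subset L_p$ with $k\ge2$. After rescaling, we may assume $L_p\ne pL_p^\vee$ at every inert prime. We call such a lattice \emph{reduced}.

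The localizations of a reduced lattice are listed below \cite{Ja}. For odd $p$, a line defines a reflection exactly when it is an orthogonal summand. In every case the density is obtained by counting points of a smooth quadric modulo $p$. Put $\delta_s=1-\chi(p)^sp^{-s}$.

\begin{enumerate}
\item[(a)] Let $p\nmid D$ and let $L_p$ be self-dual. The self-dual line has $\mu_p=\delta_r$. For $p=2$ there is also the line of norm two, with $\mu_2=2^n\delta_r\delta_{r-1}$.
\item[(b)] Let $p$ be inert and $L_p\cong\langle1\rangle^s\perp\langle p\rangle^t$ with $s,t\ge1$. For odd $p$ one has
\[
a_p=p^{-t}\delta_s+p^{-s}\delta_t.
\]
The two terms come from the lines of norm $1$ and $p$, and are exchanged by passing to the rescaled dual lattice. For $p=2$ one adds $2^n(2^{-t}\delta_s\delta_{s-1}+2^{-s}\delta_t\delta_{t-1})$, which comes from the lines that are not summands.
\item[(c)] Let $p\mid D$. Then $L_p$ is the orthogonal sum of a self-dual lattice of rank $s$ and determinant $d$ and a $\fp$-modular lattice of rank $2j$. Only lines $\langle m\rangle$ with $m$ a unit contribute, and
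\[
\mu_p=\begin{cases}p^{-j}\bigl(1+\eta_p\bigl(\frac mp\bigr)p^{-(s-1)/2}\bigr)&s\text{ odd},\\[2pt] p^{-j}\bigl(1-\eta_pp^{-s/2}\bigr)&s\text{ even},\end{cases}
\qquad \eta_p=\Bigl(\frac{(-1)^{\lfloor s/2\rfloor}d}{p}\Bigr).
\]
So $a_p=p^{-j}$ and $|b_p|=p^{-n/2}$ for even $n$, while $a_p=\mu_p$ and $b_p=0$ for odd $n$.
\end{enumerate}

If $L$ is self-dual, then $\prod_{p\mid D}(\frac dp)=-1$, and the functional equations turn \eqref{eq:siegel} into
\begin{equation}\label{eq:N}
N(L,\fo)=\begin{cases}\dfrac{2}{|L(-n,\chi)|}\displaystyle\prod_{p\mid D}(p^{n/2}+\eta_p)&n\text{ even},\\[12pt]
\dfrac{2}{|\zeta(-n)|}\displaystyle\prod_{p\mid D}(p^{r/2}+\eta_p)^{-1}&n\text{ odd}.\end{cases}
\end{equation}
We will use $|\zeta(-3)|=\frac1{120}$ and $|\zeta(-5)|=\frac1{252}$. One has $|L(-2,\chi)|=\frac{16}7,6,16,48$ for $D=7,11,15,23$. For $D=7$ one also has $|L(-4,\chi)|=32$ and $|L(-6,\chi)|=1168$.

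\section{Reduction to self-dual lattices}\label{sc:reduction}

Put $w_0=2^nhc_n\kappa$, where
\[
\kappa=\frac{1+D^{-n/2}}{L(r,\chi)}\quad(n\text{ even}),\qquad
\kappa=\frac{1+2^{-n}(1-\chi(2))}{\zeta(r)\prod_{p\mid D}(1-p^{-r/2})}\quad(n\text{ odd}).
\]

\begin{lemma}\label{lm:loss}
A reduced lattice satisfies $w(L)\le w_0$. If $L_p$ is not self-dual, then
\[
\frac{w(L)}{w_0}\le\begin{cases}2/(p+1)&p\mid D,\\ 2/3&p=2,\\ 3/7&p\text{ odd and inert},\ n=2,\\ 2/5&p\text{ odd and inert},\ n\ge3.\end{cases}
\]
The last two inequalities are strict for $D=7$.
\end{lemma}

\begin{proof}
Use $|b_p|\le a_p$ for $p\nmid D$ in \eqref{eq:w}. The self-dual local factors, with the most favorable signs at $p\mid D$, then give $w_0$. We compare the other factors with these.

For $p\mid D$ and $j\ge1$, the ratio is at most $(p^{-1}+D^{-n/2})/(1+D^{-n/2})$ if $n$ is even, and at most $p^{-1}(1+p^{-1})$ if $n$ is odd. Both are at most $2/(p+1)$.

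For an odd inert prime, the ratio is
\[
\bigl(p^{-s}+p^{-t}-((-1)^s+(-1)^t)p^{-r}\bigr)/\delta_r.
\]
This satisfies the stated bound, with equality only if $p=3$, $\{s,t\}=\{1,n\}$, and $n\le3$.

For $p=2$, the same expression is at most $2/3$ unless $\{s,t\}=\{1,3\}$, in which case the full ratio is $11/25$. The additional terms in (b) and (a) have ratio at most $2/3$, since $\delta_0=0$, $\delta_s\delta_{s-1}\le9/8$, and $\delta_r\delta_{r-1}\ge27/32$.

Equality for $D=7$ would force $L$ to be self-dual away from $3$. If $n=2$, then $|b_3|<a_3$, so equality fails. If $n=3$, the determinant of $V$ has norm residue symbol $-1$ at both $3$ and $\infty$. Hence $\eta_7=1$, which is the unfavorable sign.
\end{proof}

\begin{proposition}\label{pr:reduction}
Let $L$ be reduced, and assume that $A(\Gamma)$ is free for a subgroup $\Gamma\subset U(L)$ of finite index. Then $L$ is self-dual, and $(D,n)$ either appears in Table \ref{tb:main} or equals $(11,3)$.
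\end{proposition}

\begin{proof}
The inequality $w_0\ge4r$ from Lemmas \ref{lm:necessary} and \ref{lm:loss} reads
\[
\kappa\Psi\ge8,\qquad \Psi=\frac h{r!}\Bigl(\frac{4\pi}{\sqrt D}\Bigr)^{r}.
\]
The Euler products give $\kappa<1.19(1+1/D)$ for $n=2$, $\kappa<1.43$ for $n=3$, and $\kappa<1.11$ for $n\ge4$. Moreover, $\Psi$ decreases in $n$ for $n\ge4$. So we need
\[
h\,(1+1/D)\ge\frac{D^{3/2}}{50},\qquad h\ge\frac{D^2}{186},\qquad h\ge\frac{D^{5/2}}{363}
\]
in the three cases respectively. The classical bound $h\le\pi^{-1}\sqrt D\log D$ gives $D\le67$, and the class numbers in this range are
\[
\begin{array}{c|cccccccccccccc}
D&7&11&15&19&23&31&35&39&43&47&51&55&59&67\\ \hline
h&1&1&2&1&3&3&2&4&1&5&2&4&3&1
\end{array}
\]
This leaves $D\in\{7,11,15,23\}$ for $n\le3$, and $D=7$ for $n\ge4$. One has $\Psi<6.5$ for $D=7$ and $n\ge7$, and $w_0=120/11<16$ for $(23,3)$. The remaining pairs are
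\[
\begin{array}{c|ccccc|cc|cc|c}
D&7&7&7&7&7&11&11&15&15&23\\
n&2&3&4&5&6&2&3&2&3&2\\ \hline
w_0&28&40&50&896/19&2752/73&16&20&16&20&12
\end{array}
\]
For each of them, Lemma \ref{lm:loss} gives $w(L)<4r$ unless $L$ is self-dual. Here one uses that $2$ splits when $D=7$.

By \eqref{eq:N}, the number $N(L,\fo)$ is $63/43$ for $(7,5)$ and $43/73$ for $(7,6)$. This contradicts Lemma \ref{lm:necessary}(3).

For $(15,3)$, integrality of $240/((9+\eta_3)(25+\eta_5))$ with $\eta_3\eta_5=-1$ forces $\eta_3=1$ and $N(L,\fo)=1$. Write $L=\fo\perp L'$ by Lemma \ref{lm:class}. The lattice $L'$ has $\eta_3=\eta_5=-1$, so $N(L',\fo)=1$. Let $f$ be a form of weight one with divisor $2\cH_\fo$, and let $\ell$ be a linear form with kernel $L'\otimes\bR$. Distinct self-dual lines in a definite integral lattice are orthogonal, by the Cauchy--Schwarz inequality. Hence the quasi-pull-back $(f/\ell^2)|_{\ell=0}$ is a form of weight three whose divisor is the divisor $2\cH_\fo$ of $L'$. This gives $N(L',\fo)=3$, a contradiction.
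\end{proof}

\section{Orbifold structure along a mirror}\label{sc:mirror}

Let $L$ be self-dual, with $(D,n)$ one of the seven pairs in Proposition \ref{pr:reduction}. By Lemma \ref{lm:class} we can write $L=R\perp L'$, where $L'=\langle1\rangle^{n-1}\perp\langle-1\rangle$ and $R$ is a positive self-dual line. For $D=7,11$ one has $R=\fo$. Applying \eqref{eq:N} to $R^{-1}\otimes L$, we find the values of $N=N(L,R)$:
\begin{equation}\label{eq:Ntable}
\begin{array}{c|ccccccc}
(D,n)&(7,2)&(7,3)&(7,4)&(11,2)&(11,3)&(15,2)&(23,2)\\ \hline
N&7&5&3&4&2&3&1
\end{array}
\end{equation}
Write $\Gamma,A,C,X$ for the group $\Gamma_L$ and the objects attached to it, and $\Gamma',A',C',X'$ for those of $L'$. The group $\Gamma$ is transitive on the sublines isometric to $R$, again by Lemma \ref{lm:class}. So the closure $Z\subset C$ of the image of the cone over $\cH_R$ is the image of the finite morphism $\nu\colon C'\to C$. Give $Z$ the reduced structure, and let $H\subset X$ be its image.

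\begin{lemma}\label{lm:local}
The divisor $Z$ is Cartier, and its pull-back to $\cDt$ is the cone over $2\cH_R$. The map $\nu\colon C'\to Z$ is an isomorphism unless $(D,n)=(11,2)$. In that case it is bijective, and $H$ is smooth except for a singularity $y^2=x^3$ at each cusp.
\end{lemma}

\begin{proof}
Let $z\in\cDt$, and let $R_1,\dots,R_k$ be the sublines isometric to $R$ and orthogonal to $z$. They are mutually orthogonal. The isometry group $B_k$ of their sum is the group of signed permutations, and it is generated by reflections of $L$. Hence $\Gamma_z=B_k\times G$, where $G$ acts on the orthogonal complement $Y$. The quotient is locally $\bC^k/B_k\times Y/G$, and $Z$ is defined by the coordinate $(\xi_1\cdots\xi_k)^2$ of the first factor. So $Z$ is Cartier and locally equal to $\bC^{k-1}/B_{k-1}\times Y/G$, which is the corresponding germ of $C'$. Since $B_k$ permutes the $R_i$ transitively, only one point of $C'$ lies above this point of $Z$.

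Now take a cusp on $H$. After tensoring with a line, we may assume that it is given by a primitive isotropic line $\fo e$. The trace $\fo\to\bZ$ is surjective, so
\[
L=(\fo e\oplus\fo e')\perp K,\qquad (e,e')=1,\quad(e',e')=0,
\]
with $R$ a summand of the definite lattice $K$. We claim that $K\cong R^m$, where $m=n-1$. This is clear for $n=2$, and follows from $h=1$ for $n=3$. For $(7,4)$, the complement of $R$ in $K$ has a trace form of rank four and determinant $49$. By Hermite's bound it contains a non-zero $v$ with $2(v,v)\le\sqrt2\cdot49^{1/4}<4$, and the claim follows.

Write $z=e'+\xi+we$ and $q=\exp(2\pi w/\sqrt D)$. The stabilizer of $e$ is the semidirect product of a Heisenberg group with $U(K)=B_m$. It lies in $\Gamma$, because unipotent elements have odd order modulo each $\fp\mid D$. A series $\sum_k\phi_k(\xi)q^k$ is invariant under the Heisenberg group if and only if
\[
\phi_k(\xi+v)=(-1)^{k(v,v)}\exp\Bigl(\frac{\pi k}{\sqrt D}\bigl(2(\xi,v)+(v,v)\bigr)\Bigr)\phi_k(\xi)\qquad(v\in K).
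\]
These are theta functions of level $k$ for a principal polarization. Let $\Theta_k$ be the space of even such functions for $K=R$. The germ of $X$ at the cusp is the germ at the vertex of the spectrum of
\begin{equation}\label{eq:T}
T_m=\bigoplus_{k\ge0}\Sym^m\Theta_k,
\end{equation}
and $C$ is locally its product with a disc.

Let $\vartheta$ be the theta function of level one for $K=R$. It has a single zero modulo $R$. If $\vartheta$ is even, it vanishes at $v/2$ whenever $(v,v)$ is odd. If it is odd, it vanishes at $v/2$ whenever $(v,v)$ is even. The group $R/2R$ has one class of odd norm if $2$ splits, and three if $2$ is inert. So $\vartheta$ is even with $\vartheta(0)\ne0$ for $D\ne11$, and odd for $D=11$. Let $\psi\in\Theta_2$ have a double zero at the origin. Dividing by powers of $\vartheta$ to get elliptic functions, one finds
\begin{equation}\label{eq:T1}
T_1=\begin{cases}\bC[\vartheta,\psi]&D\ne11,\\ \bC[\psi,x,y]/(y^2-4x^3+g_2x\psi^2+g_3\psi^3)&D=11,\end{cases}
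\end{equation}
where $\psi=\vartheta^2$, $x=\wp\vartheta^2$, and $y=\wp'\vartheta^3$ in the second case.

The components of $\cH_R$ through the cusp are given by $\xi_i\in R$, and the stabilizer of $e$ permutes them transitively. Thus $Z$ has the local equation $\psi(\xi_1)\cdots\psi(\xi_m)q^2$, and $\nu$ is bijective. Restriction to $\xi_m=0$ is a map $T_m\to T_{m-1}$, where $T_0=\bC[q]$. Every non-zero $\Theta_k$ contains a function which does not vanish at the origin, and $\Theta_k=0$ only for $D=11$ and $k=1$. So this map is surjective, except that its image is $\bC[q^2,q^3]$ when $D=11$ and $m=1$.
\end{proof}

\begin{lemma}\label{lm:curve}
Let $n=2$. Then $X'\cong\bP^1$ and $A'$ is free, with the following data:
\[
\begin{array}{c|cccc}
D&7&11&15&23\\ \hline
\deg\lambda&1/3&1/2&1&1\\
\text{number of cusps}&1&1&2&1\\
\text{weights of }A'&1,3&2,2&1,1&1,1
\end{array}
\]
\end{lemma}

\begin{proof}
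One has $L'\cong\fo e\oplus\fo e'$ by Lemma \ref{lm:class}. In the coordinate $\tau=w/\sqrt{-D}$, the group $SU(L')$ is $\Gamma_0(D)$. The exchange of $e$ and $e'$, which has determinant $-1$, is the Fricke involution $w_D$. Thus $X'=X_0(D)/w_D$. This curve has genus zero and the listed number of cusps, and $\deg\lambda=\frac1{24}\prod_{p\mid D}(p+1)$.

An elliptic element of determinant $-1$ has trace in $\sqrt{-D}\,\bZ$ of absolute value at most two. So its trace is zero, and it is a reflection up to sign. The group $\Gamma_0(D)$ has no elliptic points, except for two of order three when $D=7$, which are exchanged by $w_7$.

Hence for $D\ne11$ the action of $\bC^\times$ on $C'$ is free, apart from one orbit with stabilizer $\mu_3$ when $D=7$. For $D=11$ every stabilizer is $\{\pm1\}$. The ring $A'$ is therefore the section ring of $\frac13P$ for $D=7$ and of $P$ otherwise, where $P$ is a point of $\bP^1$ and the grading is doubled for $D=11$.
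\end{proof}

\section{Generators of the ring of modular forms}\label{sc:ring}

Lifting generators from the divisor of a modular form is a classical method (see e.g.~\cite{Fr}). Here the form itself is obtained from the Hodge index theorem.

\begin{proposition}\label{pr:ring}
There is a form $f\in A$ of weight $N$ with divisor $Z$.
\begin{enumerate}
\item If $(D,n)\ne(11,2)$, then $A/(f)\cong A'$. In particular, $A$ is free for $D\ne11$.
\item If $(D,n)=(11,2)$, then $A\cong\bC[z,u,x,y]/(y^2-c(u,x))$. Here $z,u,x,y$ have weights $2,4,4,6$, and $c$ is a binary cubic form without repeated factors.
\end{enumerate}
\end{proposition}

By Klein's description of the $D_4$-singularity, the ring in (2) is $\bC[a,b,z]^Q$. Here the quaternion group $Q$ of order eight fixes $z$ and acts on the variables $a,b$ of weight one.

\begin{proof}
We use induction on $n$. Let $\cO_H(k)$ be the weight $k$ part of the direct image of $\cO_Z$. We first note that
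\begin{equation}\label{eq:three}
\pi_1(Z)=1,\qquad \Pic^0H\text{ is affine},\qquad H^1(\cO_H(k))=0\ \text{ for }k>0.
\end{equation}
Indeed, $Z\cong\bC^n\setminus0$ for $D\ne11$. For $(11,2)$, the space $Z$ is homeomorphic to $\bC^2\setminus0$ and $H$ is a cuspidal cubic. The sheaf $\cO_H(2)$ is then a line bundle of degree one, and the sheaves of odd weight vanish. For $(11,3)$ one has $Z\cong(\bC^3\setminus0)/Q$. This is simply connected because $Q$ has a fixed point, and it satisfies $H^1(\cO_Z)=0$.

\emph{Step 1: $H$ is numerically equivalent to $N\lambda$.}
By Lemma \ref{lm:local}, the divisor $H$ is $\bQ$-Cartier and $H\cdot\lambda^{n-1}=N\lambda^n$. Let $\ell$ be a linear form with kernel $L'\otimes\bR$. Sending a local equation $g$ of $Z$ to $(g/\ell^2)|_{\ell=0}$ raises the weight by two. The local equations found in Lemma \ref{lm:local} give
\[
H|_{X'}+2\lambda\equiv\begin{cases}H'&n\ge3,\\ H'+2\cdot(\text{sum of the cusps})&n=2,\end{cases}
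\]
where $H'\subset X'$ is the reduced image of the divisor $\cH_R$ of $L'$.

For $n\ge3$, induction and \eqref{eq:Ntable} give $H'\equiv(N+2)\lambda$. For $n=2$, the lattice $L'$ has exactly one orbit of sublines isometric to $R$: such a line exists by Lemma \ref{lm:class}, and its complement is determined by $\det L'$. So $H'$ is one point. By Lemma \ref{lm:curve}, the degree of $H|_{X'}$ is then $7/3,2,3,1$ for $D=7,11,15,23$. In all cases $H|_{X'}\equiv N\lambda$, and hence
\[
(H-N\lambda)\cdot\lambda^{n-1}=(H-N\lambda)^2\cdot\lambda^{n-2}=0.
\]
By the Hodge index theorem in the form \cite[Theorem 9.6.3]{Kl}, these equalities imply that a multiple of $H-N\lambda$ is algebraically trivial. In particular, $H$ is ample.

\emph{Step 2: $Z$ is principal.}
On a normal complex projective variety of dimension at least two, the inverse of an ample line bundle has vanishing $H^1$ \cite{Mu1}. Apply this to the compactification for a neat normal subgroup of $\Gamma$ and take invariants. This gives
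\[
H^1(X,\cO(-H))=0,\qquad H^1(X,\cO(k))=0\ \text{ for }k<0.
\]
So the map $\Pic^0X\to\Pic^0H$ is injective on tangent spaces. Its source is an abelian variety and its target is affine. Therefore $\Pic^0X=0$ and $H^1(\cO_X)=0$.

By Step 1, the line bundle $\cO_C(Z)$ now has finite order $m$, and $mZ$ is the divisor of a homogeneous $g\in A$. Adjoining $g^{1/m}$ and normalizing gives a connected \'etale cover of $C$ of degree $m$. This cover is a cone over a normal projective variety of dimension $n\ge2$, on which $g$ defines an ample divisor. So the preimage of $Z$ is connected. As $Z$ is simply connected, $m=1$. We take $f=g$, which has weight $\wt(2\cH_R)=N$.

\emph{Step 3: generators.}
Consider the exact sequences
\[
0\to\cO(k-N)\xrightarrow{\ f\ }\cO(k)\to\cO_H(k)\to0.
\]
We know that $H^1(\cO(k))=0$ for $k\le0$. By \eqref{eq:three} and induction on $k$, it vanishes for all $k$. Thus $A/(f)=\bigoplus_kH^0(\cO_H(k))$, and the isomorphism in (1) follows from Lemma \ref{lm:local}. For $D\ne11$, the ring $A$ has dimension $n+1$ and is generated by $f$ and lifts of the $n$ generators of $A'$. So it is free.

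For $(11,2)$ we obtain $A/(f)=\bC[z,x,y]/(y^2-x^3)$ with weights $2,4,6$. Put $u=f$, lift the generators and the relation, and complete the square. Then $A$ is defined by $y^2=\Phi(z^2,u,x)$ for a cubic form $\Phi$. In the chart $z=1$, the cusp of $X$ is the singular point of $H$, which is the origin. By \eqref{eq:T1} it is an isolated singularity of $X$ whose tangent cone is a double plane. Hence $\Phi(1,u,x)$ has no terms of degree less than three and no repeated factors. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
For $D\ne11$, the ring $A$ is free, with the weights given by Lemma \ref{lm:curve} and \eqref{eq:Ntable}. The group $\Gamma$ contains all reflections, so $\Gamma=W(L)$ by Lemma \ref{lm:necessary}(1).

For $(11,2)$, Proposition \ref{pr:ring} identifies $\cDt/\Gamma$ with the quotient of $Y=(\bC^2\setminus0)\times\bC$ by the free action of $Q$. The fundamental group of $\cDt$ is generated by a loop in a $\bC^\times$-orbit, and the $\bC^\times$-action lifts to $Y$. So the quotient map lifts to a $\bC^\times$-equivariant map $\cDt\to Y$, which is equivariant for a homomorphism $\rho\colon\Gamma\to Q$.

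The finite map $\cDt/\ker\rho\to\cDt/\Gamma$ has degree at most eight and factors through the connected cover $Y$ of degree eight. Hence $\rho$ is surjective, $\cDt/\ker\rho\cong Y$, and $A(\ker\rho)=\bC[a,b,z]$. Reflections have fixed points, so they lie in $\ker\rho$. Thus $\ker\rho=W(L)$ by Lemma \ref{lm:necessary}(1).
\end{proof}

This proof does not use the volumes of the mirrors of norm two, which therefore provide a check. Formula \eqref{eq:w} gives $w(L)=28,40,48,14,16,12$ for the columns of Table \ref{tb:main}, and each value equals $2(n+1+\sum d_i)$.

\section{A quadric threefold}\label{sc:quadric}

The last pair passes all the numerical tests above, and is excluded for a geometric reason.

\begin{proposition}\label{pr:quadric}
Let $L$ be self-dual with $(D,n)=(11,3)$. Then no subgroup of finite index in $U(L)$ has a free algebra of modular forms.
\end{proposition}

\begin{proof}
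By Proposition \ref{pr:ring},
\[
A=\bC[f,z,u,x,y]/\bigl(y^2-\Phi(f,z,u,x)\bigr)
\]
with weights $2,2,4,4,6$ and $\Phi\equiv c(u,x)\bmod f$. After rescaling $y$, we may write $c=l_1l_2l_3$ with linear forms satisfying $l_1+l_2+l_3=0$.

In the chart $z=1$, the origin is a cusp with germ $\Spec T_2$. By \eqref{eq:T} and \eqref{eq:T1}, the even part of $T_2$ is the homogeneous coordinate ring of $\Sym^2\bP^1=\bP^2$. It is generated by the tensor squares $t_1,t_2,t_3$ of the three linear factors of the Weierstrass cubic. The odd part is generated over it by one element $t_0$, with
\[
t_0^2=t_1t_2t_3.
\]
So the singular locus of $X$ near the cusp consists of three smooth curves with independent tangents. The Cartier divisor $f=0$ has an isolated singularity, so $f$ is non-constant on each of them.

It follows that the plane cubic $\Phi(s,1,u,x)=0$ has three singular points for small $s\ne0$. It is reduced since $c$ is, so it is a union of three lines. The part of $\Phi$ which is quadratic in $u,x$ can be written uniquely as $\varphi_1l_2l_3+\varphi_2l_1l_3+\varphi_3l_1l_2$, where the $\varphi_i$ are quadratic forms in $f,z$ divisible by $f$. The factorization for small $s$ then gives
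\[
\Phi=m_1m_2m_3,\qquad m_i=l_i+\varphi_i,\qquad m_1+m_2+m_3=fz',
\]
with $z'=\alpha z+\beta f$. If $\alpha=0$, the singular curves $y=m_i=m_j=0$ would have a common tangent at the cusp. So $\alpha\ne0$, and $m_i,m_j,f,z'$ is a system of parameters of $A$ for any $i\ne j$.

Suppose that $P=A(G)$ is free for a subgroup $G\subset U(L)$ of finite index. Since $P$ is finite over $A$, the $m_i$ are pairwise coprime in $P$. Their product is $y^2$, so $m_i=a_i^2$ for forms $a_i\in P$ of weight two. The five forms $a_1,a_2,a_3,f,z'$ have no common zero on $\Proj P$. They define a finite morphism onto the smooth quadric
\[
a_1^2+a_2^2+a_3^2=fz'
\]
in $\bP^4$. Composing with the standard cover $\bP^3\to\Proj P$, we obtain a surjective morphism from $\bP^3$ to a smooth quadric threefold. By a theorem of Lazarsfeld \cite[Theorem 4.1]{La}, a smooth projective variety of positive dimension which is the image of a morphism from $\bP^n$ is isomorphic to $\bP^n$. This is a contradiction.
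\end{proof}

After rescaling the form, every arithmetic group preserves a reduced lattice. Theorem \ref{th:main}(1) therefore follows from Propositions \ref{pr:reduction} and \ref{pr:quadric} and Lemma \ref{lm:necessary}(1).

\end{document}
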